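# Counting Coloured Planar Maps with Prescribed Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a contraction that resembles the one Elvey Price and Guttmann introduced for Eulerian orientations, we study the $q$-state Potts model on planar maps whose vertex degrees, or dually face degrees, lie in an arbitrary finite set of integers at least 3. We prove that the generating function satisfies a polynomial differential equation for every $q$ and every temperature. For general $q$ this was known for degree three and for maps with unrestricted degrees.

For 4-valent maps we obtain three explicit first-order equations. As a special case we count properly $q$-coloured quadrangulations for all $q$. We also show that the generating function is algebraic when $q=(3\pm\sqrt5)/2$ and the degrees are at most five.

## 1. Introduction

The enumeration of coloured planar maps goes back to Tutte, who found a differential equation for properly $q$-coloured triangulations (see [16]). Their generating function is therefore *D-algebraic*, meaning that it satisfies a non-trivial polynomial differential equation. Bernardi and Bousquet-Mélou [3, 4] extended this to the Potts model on triangulations and on general planar maps. They also proved algebraicity when $q\ne0,4$ has the form $2+2\cos(j\pi/m)$. Other solutions for general maps are given in [5, 13].

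For other degrees, only special values of $q$ have been solved. These include the Ising model, $q=2$ [9], and spanning forests, $q\to0$ [7]. Properly 3-coloured quadrangulations are equivalent to 4-valent Eulerian orientations. They were characterised by functional equations by Elvey Price and Guttmann [11] and counted exactly in [8], and a tree bijection was given recently in [1]. To our knowledge, neither D-algebraicity nor a rigorous solution was known for general $q$ and any fixed degree above three, even for proper colourings of quadrangulations. The corresponding matrix model is studied in [2, 12, 17], mainly for cubic potentials, under assumptions on the analytic structure of the solution.

Declare each edge of a map $M$ *open* or *closed*, and call the components of the spanning subgraph of open edges *clusters*. Summing over all choices, let
$$Z_M(q,c)=\sum q^{\#\text{clusters}}\,c^{\#\text{closed edges}}.$$
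This is a form of the Tutte polynomial. If $M$ has $v$ vertices and $e$ edges, then $c^{-e}Z_M$ counts $q$-colourings of the vertices with weight $1+1/c$ per monochromatic edge. The dual map $M^*$ and its chromatic polynomial satisfy
$$Z_{M^*}(q,c)=q^{1-v}(qc)^eZ_M\big(q,\tfrac1{qc}\big),\qquad \chi_{M^*}(q)=q^{1-v+e}Z_M\big(q,-\tfrac1q\big).\tag{1.1}$$
So prescribing face degrees is equivalent to prescribing vertex degrees. Fix $p\ge2$ and let
$$P(t)=\sum_M Z_M(q,c)\,t^{\#\text{faces}}\prod_{u}g_{\deg u}.$$
The sum is over rooted planar maps with all vertex degrees in $\{3,\dots,p+1\}$, and the product is over vertices.

We prove that $P(t)$ is D-algebraic for all values of the parameters (Theorem 3.4), and we give explicit equations in the 4-valent case (Theorem 3.6). In particular, let
$$Q(s)=(q-1)s^2+\frac1q\sum_M\chi_M(q)\,s^{\#\text{vertices}},$$
summed over rooted planar quadrangulations. Then $Q=(q-1)s^2+O(s^3)$ and an auxiliary series $J=s+O(s^2)$ are characterised by
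$$\begin{aligned}9JQ''+(2-3Q')J'&=2+18q\,(3Q-3sQ'+2s^2Q''),\\ 3J(Q''+6-2q)-4(3-q)sJ'&=2qs\,(2-3Q'+6sQ'').\end{aligned}\tag{1.2}$$
This is the counterpart for quadrangulations of Tutte's equation. Finally, we prove that $P(t)$ is algebraic if $p\le4$ and $q=(3\pm\sqrt5)/2$ (Theorem 5.1).

Our decomposition resembles that of [11], whose idea is to contract a connected piece of the map onto one vertex and to record what remains visible there with catalytic variables. The equations are then closed by substituting for monomials the coefficients of one of the unknown series. There the piece is defined by a height function, and here it is a cluster. We contract it one edge at a time, in Tutte's manner, which gives equations of the same type as the loop equations of matrix models [12].

To solve them we borrow three ideas. The first is Tutte's method of invariants, as developed in [3, 4]. The second is the use of reflection groups to describe spectral curves, as in [6]. The third is isomonodromic deformation, in the form familiar from Frobenius manifolds [10]. All our arguments use only formal power series.

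## 2. Functional equations

In this section we derive equations that determine $P(t)$, and we study the roots of their kernel.

A *patch* is a planar map with open and closed edges and a marked corner. The vertex at this corner is the *root*. It may have any degree, while all other vertices have degrees in $\{3,\dots,p+1\}$. We number the half-edges at the root clockwise from the marked corner.

A patch has weight $t$ per face, $c$ per closed edge, $q$ per cluster not containing the root, and $g_k$ per non-root vertex of degree $k$. The patch with no edges has weight $t$. We use the following series.

- $H_{i,j}$ counts patches with root degree $i+j$ in which the first $i$ half-edges belong to closed edges.
- $W_i=H_{i,0}$ counts patches with root degree $i$ in which every edge at the root is closed.
- $Y_j=H_{0,j}$ counts all patches with root degree $j$. Hence $P=q\sum_kg_kY_k$.

By Euler's formula, a patch with root degree $n$ and $m$ other vertices has at least $1+(n+m)/2$ faces. So each of these is a series in $t$ with polynomial coefficients, and
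$$H_{i,j}=O\big(t^{1+(i+j)/2}\big).\tag{2.1}$$

**Proposition 2.1.** *We have $W_0=t$ and, for $i,j\ge0$,*
$$H_{i,j+1}=H_{i+1,j}+\sum_kg_kH_{i,j+k-1}+\sum_{a+b=j-1}Y_aH_{i,b},\tag{2.2}$$
$$W_{i+1}=c\sum_{a+b=i-1}W_aW_b+cq\sum_kg_kH_{i,k-1}.\tag{2.3}$$

*Proof.* For both equations, consider the edge containing half-edge $i+1$.

In (2.2), the patches where this edge is closed contribute $H_{i+1,j}$. If it is open and leads to another vertex, of degree $k$, we contract it. This preserves faces and clusters, replaces one half-edge by $k-1$ unconstrained ones, and is reversible. If it is an open loop, its other end is not among the first $i$ half-edges. Cutting along the loop gives two patches, counted by $Y_a$ and $H_{i,b}$, whose weights multiply to the original weight.

In (2.3) the edge is closed, and loops give the first sum. Otherwise the edge leads to a vertex of degree $k$, and contracting it gives an arbitrary patch counted by $H_{i,k-1}$. The cluster of that vertex becomes the cluster of the root, so the weight is divided by $cqg_k$. ∎

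Iterating (2.2) contracts the whole cluster of the root. Each face of that cluster which contains $i$ closed half-edges incident to it receives the weight $W_i$. This substitution plays the part of the operator $\Lambda$ in [11].

Put $g=g_{p+1}$, $\lambda=q+1/c$ and $\kappa=q+(2-q)p$. Define
$$H_j(x)=\sum_i\frac{H_{i,j}}{x^{i+1}},\qquad W=H_0,\qquad H(x,y)=\sum_j\frac{H_j(x)}{y^{j+1}},\qquad Y(y)=\sum_j\frac{Y_j}{y^{j+1}},$$
$$V(y)=y-\sum_kg_ky^{k-1},\qquad X(y)=V(y)-Y(y),\qquad E(x,y)=V(y)-x-[y^{\ge0}](VH).$$
Note that $E$ is a polynomial in $y$ with leading term $-gy^p$.

**Proposition 2.2.** *These series satisfy*
$$(X(y)-x)(1-H(x,y))=E(x,y),\tag{2.4}$$
$$\lambda(xW-t)=W^2+qH_1.\tag{2.5}$$

*Proof.* Summing (2.2) gives $[y^{<0}](VH)=xH-Y+YH$, which rearranges to (2.4). The case $j=0$ of (2.2) reads $\sum_kg_kH_{i,k-1}=H_{i,1}-W_{i+1}$. Inserting this in (2.3) and summing gives (2.5). ∎

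From now on the parameters lie in an algebraically closed field $\mathbb K$ of characteristic zero, and we assume:

**(G)** $cg\kappa\ne0$, and $V'$ has $p-1$ distinct roots, at which $V$ takes distinct non-zero values.

This holds when the parameters are indeterminates. Other values will be reached by specialisation. Write
$$\mathcal R=\mathbb K[[x,t]]\ \subset\ \mathcal L=\mathbb K((x))[[t]].$$

By (G), the roots $r_0=0,r_1,\dots,r_{p-1}$ of $V$ are simple. Let $\sigma$ be their sum. The equation $V(y)=x$ has a solution in $\mathbb K[[x]]$ with constant term $r_j$. By Hensel's lemma it lifts to a unique solution $y_j\in\mathcal L$ of $X(y)=x$. Modulo $t$ we have $y_0=x+O(x^2)$. For $j\ge1$ the initial solution is invertible in $\mathbb K[[x]]$, so $y_j$ and $X_y(y_j)$ are units of $\mathcal R$. Here and below, the subscripts $x,y,t$ denote partial derivatives.

For $f\in\mathbb K(y)[[t]]$ define
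$$\mathcal Df=qf(y_0)+(2-q)\sum_{j=0}^{p-1}f(y_j)\ \in\mathcal L,$$
and let
$$w=y-\frac{\lambda X(y)+(2-q)\sigma}{\kappa}.$$

**Proposition 2.3.** *There are a unit $\varepsilon\in\mathcal R$ and a polynomial $\Delta=x^2+\delta_1x+\delta_0$ over $\mathbb K[[t]]$, with $\delta_1=O(t)$ and $\delta_0=-4ct+O(t^2)$, such that*
$$\mathcal Dw=\varepsilon\sqrt\Delta.$$
*Here $\sqrt\Delta\in\mathcal L$ is the square root congruent to $x$ modulo $t$.*

*Proof.* By (2.4), $E=-g\prod_j(y-y_j)$. Divide (2.4) by $-gy^p$, take logarithms, and compare the coefficients of $y^{-1}$ and $y^{-2}$. This gives
$$\sum_jy_j=\sigma+W,\qquad \sum_jy_j^2\in2H_1+W^2+\mathbb K[x].$$
Since $y_j\in\mathcal R$ for $j\ge1$, it follows that $R:=y_0-W$ and $H_1-RW$ lie in $\mathcal R$. Also
$$\mathcal Dw=qy_0+(2-q)W-\lambda x=2W+qR-\lambda x.$$
Modulo $\mathcal R$, the square of this series is $4(W^2+qH_1-\lambda xW)$. So $(\mathcal Dw)^2\in\mathcal R$ by (2.5).

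At $t=0$ we have $\mathcal Dw=-x/c+O(x^2)$. Since $W=t/x+O(t^2)$, the coefficient of $tx^0$ in $(\mathcal Dw)^2$ is $-4/c$. By Weierstrass preparation, $(\mathcal Dw)^2$ is a unit times a polynomial $\Delta$ of the stated form. Every unit of $\mathcal R$ is a square, which completes the proof. ∎

## 3. Differential equations

In this section we eliminate the variables $x$ and $y$. We treat the general case first, and then make the result explicit for 4-valent maps.

### 3.1. Differential equations for the general case

Index rows and columns by $0,\dots,p$. Let $\mathbf e_k$ be the unit row vectors, and put
$$\alpha=\mathbf e_{p-1}+\frac{pg\lambda}{\kappa}\,\mathbf e_0.$$
We will construct matrices $U$ over $\mathbb K[[t]]$ and $C$ over $\mathbb K((t))$ satisfying
$$UC=CU,\qquad \alpha C=-\mathbf e_p,\qquad \frac{dU_{kl}}{dt}=\frac{p+l-k}{p}\,C_{kl}.\tag{3.1}$$
We will also show that the first two equations determine $C$ from $U$, and that every $Y_n$ is a polynomial in the entries of $U$.

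When working with functions of $y$, we write $x$ for $X(y)$. Define two commuting derivations by
$$\partial f=f_y/X_y,\qquad \dot f=f_t-X_t\,\partial f.$$
Under each substitution $y=y_j$, and hence under $\mathcal D$, they become the partial derivatives in $x$ and $t$.

Let $\mathcal P$ be the ring of series in $\mathbb K[y,1/y][[t]]$ whose degree in $y$ is bounded above. Set
$$\mathcal S=\{f\in X_y^{-1}\mathcal P:\ \sqrt\Delta\,\mathcal Df\in\mathcal R\},\qquad \mathcal T=\{f\in\mathcal P:\ \mathcal Df\in\sqrt\Delta\,\mathcal R\}.$$
Both are modules over $\mathbb K[[t]][x]$, and $w\in\mathcal T\subset\mathcal S$. Both derivations map $\mathcal T$ into $\mathcal S$.

Elements of $\mathcal P[X_y^{-1}]$ can be expanded in $\mathbb K[[t]]((1/y))$. Let $\zeta=y+O(1)$ be the series defined by $x=-g\zeta^p$, and rewrite these expansions in decreasing powers of $\zeta$. Then $\dot\zeta=0$ and $x\,\partial\zeta=\zeta/p$.

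**Proposition 3.1.** *An element of $\mathcal S$ is determined by its terms of degree at least $-p$ in $\zeta$. An element of $\mathcal T$ is determined by its terms of positive degree. In both cases these finitely many terms may be prescribed arbitrarily.*

*Proof.* Write $f=N/X_y$. Prescribing the terms of $f$ of degree at least $-p$ in $\zeta$ is equivalent to prescribing those of $N$ of degree at least $-1$ in $y$. So we must show that
$$N\mapsto[x^{<0}]\big(\sqrt\Delta\,\mathcal D(N/X_y)\big)$$
is a bijection from $y^{-2}\mathbb K[1/y][[t]]$ to $x^{-1}\mathbb K[1/x][[t]]$. The map is $\mathbb K[[t]]$-linear, so it suffices to check this modulo $t$. There it sends $y^{-m}$ to $2x^{1-m}$ plus poles of lower order, so it is triangular and invertible.

For $\mathcal T$ we use the map $f\mapsto[x^{<0}](\mathcal Df/\sqrt\Delta)$ on $\mathbb K[1/y][[t]]$. Modulo $t$ it sends $1$ to $\kappa/x$. For $m\ge1$ it sends $y^{-m}$ to $2x^{-m-1}$ plus poles of lower order. So it is again a bijection. ∎

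For $0\le k\le p$, let $f_k\in\mathcal S$ be the element with $f_k=\zeta^{-k}+O(\zeta^{-p-1})$. Let $F$ be the column vector with these entries. By Proposition 3.1,
$$\mathcal S=\mathcal T\oplus\bigoplus_{k=0}^p\mathbb K[[t]]f_k.$$
We may therefore define $U$ by
$$xF\equiv UF\pmod{\mathcal T}.\tag{3.2}$$

By (G), the roots of $V'$ lift to roots $\eta_1,\dots,\eta_{p-1}\in\mathbb K[[t]]$ of $X_y$. Put $u_i=X(\eta_i)$, and let $u_p,u_{p+1}=\pm2\sqrt{ct}+O(t)$ be the roots of $\Delta$. These $p+1$ series are distinct. Let $v$ be the polynomial of degree at most $p$ with $v(u_i)=du_i/dt$ for all $i$. It is invariant under $\sqrt t\mapsto-\sqrt t$, so its coefficients lie in $\mathbb K((t))$. Define
$$C=v(U),\qquad \mu=\operatorname{diag}(0,1/p,2/p,\dots,1).$$

**Proposition 3.2.** *The vector $F$ satisfies*
$$(x-U)\,\partial F=-\mu F,\qquad \dot F=-C\,\partial F.\tag{3.3}$$

*Proof.* The vectors $\partial F$, $\dot F$ and $x\,\partial F+\mu F$ are all $O(\zeta^{-p-1})$. By Proposition 3.1, it is enough to show that in each equation the difference of the two sides has entries in $\mathcal S[1/t]$. For the first equation this follows by applying $\partial$ to (3.2).

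For the second, note that any $N\in\mathcal P$ vanishing at all the $\eta_i$ is divisible by $X_y$ in $\mathcal P$. Indeed, modulo $t$ it is divisible by $V'$. We subtract the corresponding multiple of $X_y$, divide by $t$, and repeat.

Since $du_i/dt=X_t(\eta_i)$, we deduce that $v(X)-X_t=hX_y$ for some $h\in\mathcal P[1/t]$. Consider the derivation
$$\delta f=\dot f+v(x)\,\partial f=f_t+hf_y.$$
It preserves $\mathcal P[1/t]$. Differentiating the definition of $h$ in $y$ gives $\delta(X_y)=(v'(X)-h_y)X_y$. So $\delta$ also preserves $X_y^{-1}\mathcal P[1/t]$.

Next, $\Delta_t+v\Delta_x$ vanishes at both roots of $\Delta$, so it is divisible by $\Delta$. Hence the derivation $\rho\mapsto\rho_t+v\rho_x$ preserves $\Delta^{-1/2}\mathcal R[1/t]$. It follows that $\delta$ preserves $\mathcal S[1/t]$.

Finally, write $v(x)-v(U)=\Pi\cdot(x-U)$, where $\Pi$ is a polynomial in $x$ and $U$. By the first equation,
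$$\dot F+C\,\partial F=\delta F+\Pi\mu F,$$
and this has entries in $\mathcal S[1/t]$. ∎

**Proposition 3.3.** *The matrices $U$ and $C$ satisfy (3.1). Moreover, the vectors $\alpha,\alpha U,\dots,\alpha U^p$ are linearly independent over $\mathbb K((t))$.*

*Proof.* Clearly $C$ commutes with $U$. By Proposition 2.3, $\sqrt\Delta$ contains the term $-2ct/x$, so no non-zero element of $\mathbb K[[t]]$ lies in $\mathcal S$. Hence $\partial f_0,\dots,\partial f_p$ are linearly independent.

Apply each derivation to the first equation of (3.3), and use the second. We get
$$(x-U)\,\partial^2F=-(1+\mu)\,\partial F,\qquad -\dot U\,\partial F-C(x-U)\,\partial^2F=\mu C\,\partial F.$$
Therefore $\dot U=C+C\mu-\mu C$, which is the third equation of (3.1).

We have $y=\zeta+\sigma/p+O(\zeta^{-1})$. We also have $\dot w=Y_t/X_y$, where $Y_t=1/y+O(y^{-2})$. Since $\partial w$ and $\dot w$ lie in $\mathcal S$, comparing expansions gives
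$$-pg\,\partial w=\alpha F,\qquad -pg\,\dot w=f_p.\tag{3.4}$$
Hence $\partial f_p=\alpha\dot F=-\alpha C\,\partial F$, which is the second equation of (3.1).

Now suppose that $\alpha\,r(U)=0$, where $r\in\mathbb K[[t]][x]$ has degree at most $p$. By (3.2) and (3.4), $r(x)\,\partial w\in\mathcal T$. Since $\partial w=1/X_y-\lambda/\kappa$, this forces $r(u_i)=0$ for $i<p$. Since $\mathcal D\partial w=(\varepsilon\sqrt\Delta)_x$, it also forces $r\varepsilon\Delta_x\in\Delta\mathcal R$, so $r(u_p)=r(u_{p+1})=0$. Thus $r$ has $p+1$ distinct roots, and $r=0$. ∎

**Theorem 3.4.** *For every $p\ge2$ and all complex or indeterminate values of $q,c,g_3,\dots,g_{p+1}$, the series $P(t)$ satisfies a non-trivial polynomial differential equation of order at most $(p+1)^2$.*

*Proof.* First let the parameters be indeterminates, and let $\mathbb K$ be the algebraic closure of the field they generate. Write $\mathbb K[U]$ and $\mathbb K(U)$ for the ring and the field generated by the entries of $U$.

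By Proposition 3.3, the equations $(\alpha U^m)C=-\mathbf e_pU^m$, for $0\le m\le p$, determine $C$ as a matrix over $\mathbb K(U)$. By (3.1), this field is closed under $d/dt$.

Write $F=\sum_mF^{(m)}\zeta^{-m}$. Then $F^{(0)},\dots,F^{(p)}$ are the unit vectors, and (3.3) gives
$$g(k-m)F^{(m)}_k=(m-p)\big(UF^{(m-p)}\big)_k\qquad(m>p).\tag{3.5}$$
So every $F^{(m)}$ has entries in $\mathbb K[U]$. By (3.4), the coefficients of $y$ as a series in $\zeta$ lie in $\mathbb K[U]$, the constant term being $\sigma/p$. Inverting this series shows that the coefficients of $X(y)=-g\zeta^p$ lie there too. Hence every $Y_n$, and so $P$, lies in $\mathbb K[U]$.

The transcendence degree of $\mathbb K(U)$ over $\mathbb K$ is at most $(p+1)^2$. So $P$ and its first $(p+1)^2$ derivatives satisfy a non-zero polynomial relation. We may take its coefficients to be polynomials in the parameters.

Now specialise the parameters one at a time. Before giving a parameter $a$ the value $a_0$, divide the relation by the largest power of $a-a_0$ that divides it. It then remains non-zero. It also remains valid, because the coefficients of $P$ are polynomials in the parameters. ∎

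The matrix $U$ has a symmetry, which we use in the next subsection.

**Proposition 3.5.** *Let $n_0=n_p=\kappa$, and let $n_k=q$ for $0<k<p$. Then $n_lU_{k,p-l}=n_kU_{l,p-k}$.*

*Proof.* Regarding $f$ as a series in $\zeta$, let $\operatorname{tr}f=\sum_{\omega^p=1}f(\omega\zeta)$. This is a Laurent series in $1/x$. For $f,h\in\mathcal S$ put
$$b(f,h)=q\operatorname{tr}(fh)+(2-q)\operatorname{tr}f\,\operatorname{tr}h,\qquad \langle f,h\rangle=[x^{-1}]\,b(f,h).$$
Then $\langle xf,h\rangle=\langle f,xh\rangle$. Also $\langle f_k,f_l\rangle$ equals $-pg\,n_k$ if $k+l=p$, and zero otherwise. By (3.2), it suffices to prove that $\langle f,h\rangle=0$ whenever $h\in\mathcal T$.

For $N\in\mathcal P$, expand $N/(X(y)-x)$ in powers of $t$. Each coefficient is rational in $y$, with poles only at $0$, at $\infty$ and at the roots of $V(y)=x$. The residues at $0$ and $\infty$ are Laurent polynomials in $x$, so the sum of the other residues is one too. We may compute this sum with the roots taken in $\mathbb K((x))$ or in $\mathbb K((1/\zeta))$. Therefore
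$$\operatorname{tr}(N/X_y)=\sum_j(N/X_y)(y_j)\ \in\mathbb K[x,1/x][[t]].$$

If $h\in\mathcal T$, this applies to $f$, $h$ and $fh$. In the resulting expression for $b(f,h)-\frac12\mathcal Df\,\mathcal Dh$, all terms involving $y_0$ cancel, so it lies in $\mathcal R$. The product $\mathcal Df\,\mathcal Dh$ also lies in $\mathcal R$. Hence $b(f,h)$ has no negative powers of $x$. ∎

### 3.2. Differential equations for the 4-valent case

Now take $p=3$, $g_3=0$ and $g_4=1$, so that $V=y-y^3$ and $\kappa=6-2q$. Consider the following system for series $A,B,J$ in a variable $s$, with $A(0)=1$, $B(0)=1/6$ and $J(0)=0$:
$$\begin{aligned}(1+3\lambda s)B'-6\lambda B&=q(2sA'-A),\\ 3JA'-AJ'&=6(sB'-B),\\ J\big(2(1+3\lambda s)A'-6\lambda A-3\kappa\big)+2\kappa sJ'&=4qs(2sA'-A).\end{aligned}\tag{3.6}$$

**Theorem 3.6.** *The system (3.6) has a unique power series solution with these initial values. For all $q$ and all $c\ne0$, the Potts generating function of 4-valent maps is given by $P(0)=0$ and*
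$$t=qs-\lambda J,\qquad 3\,\frac{dP}{dt}=q\,(2-2A+\kappa s+2\lambda sA-4t).\tag{3.7}$$

*Proof.* Write $A_n,B_n,J_n$ for the coefficients of $s^n$. The second equation gives $J_1=1$. Extract the coefficient of $s^{n-1}$ from the first two equations and that of $s^n$ from the third. This determines $nB_n$, $nJ_n$ and $2nA_n$, in that order, from earlier coefficients. So the solution exists, is unique, and has coefficients in $\mathbb Q[q,\lambda]$.

Since $qs-\lambda J=-s/c+O(s^2)$, it suffices to prove (3.7) when $q$ and $c$ are indeterminates. Then (G) holds.

The root degree of a patch is now even, so $X$, $\zeta$ and $w$ are odd in $y$. The involution $(x,y)\mapsto(-x,-y)$ preserves the branch $y_0$ and exchanges the other two. Hence $\Delta$ is even, and $\mathcal S$ and $\mathcal T$ are preserved. It follows that $f_k$ has the parity of $k$. Thus $U_{kl}=0$ when $k+l$ is even, and by (3.1) the same holds for $C$.

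Since $xf_3=-1+O(\zeta^{-1})$, we have $U_{30}=-1$. By Proposition 3.5, we can define series $s,A,B,J$ in $t$ by
$$U=\begin{pmatrix}0&-\frac43\kappa s&0&\frac23\kappa J\\[2pt] \frac{2q}{3\kappa}A&0&\frac43B&0\\[2pt] 0&U_{21}&0&-\frac43qs\\[2pt] -1&0&\frac23A&0\end{pmatrix}.$$

We next find the values at $t=0$. Modulo $t$, elements of $\mathcal T$ are polynomials in $y$, and elements of $\mathcal S$ have at most a simple pole at $y=0$. So $f_0=1$ and $f_k=y^{2-k}/(y^2-\frac13)$ for $k=1,2,3$. Modulo $t$ and polynomials, this gives
$$xf_0\equiv0,\qquad xf_1\equiv\tfrac29f_2,\qquad xf_2\equiv\tfrac23f_1,\qquad xf_3\equiv\tfrac23f_2.$$
Hence $s=J=0$, $A=1$, $B=\frac16$ and $U_{21}=\frac23$ at $t=0$.

The third equation of (3.1) gives
$$C_{01}=-\kappa\dot s,\quad C_{03}=\tfrac13\kappa\dot J,\quad C_{21}=\tfrac32\dot U_{21},\quad C_{23}=-q\dot s,$$
$$C_{10}=\tfrac q\kappa\dot A,\quad C_{12}=\dot B,\quad C_{32}=\dot A.$$
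The equation $\alpha C=-\mathbf e_3$ becomes $C_{21}=3\lambda\dot s$ and $q\dot s-\lambda\dot J=1$. Therefore
$$U_{21}=\tfrac23(1+3\lambda s),\qquad t=qs-\lambda J.$$

Entry $(0,2)$ of $UC=CU$ reads $3J\dot A-A\dot J=6(s\dot B-B\dot s)$. At $t=0$ this gives $\dot J=\dot s$, and so $\dot s=-c\ne0$. We may therefore use $s$ as the variable, and this entry becomes the second equation of (3.6). Entry $(2,2)$ is the first equation. With $L=C_{30}/\dot s$, entries $(2,0)$ and $(0,0)$ are
$$4\kappa sL=2(1+3\lambda s)A'-6\lambda A-3\kappa,\qquad 2\kappa JL+\kappa J'=2q(2sA'-A).$$
Eliminating $L$ gives the third equation.

It remains to compute $P=qY_4$. By (3.4), $Y_t=\zeta^2f_3\,\zeta_y$. Changing variables in a formal residue gives $\dot Y_4=[\zeta^{-3}]\,y^4f_3$. From $\zeta^3=y^3-y+t/y+O(y^{-3})$ and from (3.5) we obtain
$$y=\zeta+\tfrac13\zeta^{-1}-\tfrac t3\zeta^{-3}+\cdots,$$
$$f_3=\zeta^{-3}-\tfrac23A\,\zeta^{-5}+\big(\tfrac13\kappa s+\tfrac29(1+3\lambda s)A\big)\zeta^{-7}+\cdots.$$
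Hence $3\dot Y_4=2-2A+\kappa s+2\lambda sA-4t$. ∎

**Corollary 3.7.** *For every $q$, the generating function $Q(s)$ of properly $q$-coloured quadrangulations is characterised by (1.2).*

*Proof.* Let $q$ be an indeterminate and put $c=-1/q$, so that $\lambda=0$ and $t=qs$. By (1.1), $Q=(q-1)s^2+P/q^2$. Then (3.7) gives $A=1-\frac32Q'$. The first equation of (3.6) integrates to
$$B=\tfrac16-qs+\tfrac92qQ-3qsQ',$$
and the other two become (1.2). All coefficients are polynomials in $q$, so (1.2) holds for every $q$.

For $n\ge2$, the coefficient of $s^{n-1}$ in the first equation of (1.2) determines $2n[s^n]J$. The coefficient of $s^n$ in the second then determines $3n(n+1)[s^{n+1}]Q$. This proves uniqueness. ∎

## 4. The algorithms

Equations (2.2) and (2.3) determine the coefficients $[t^n]H_{i,j}$ if we take $n$ increasing, then $i+j$ decreasing, then $j$ increasing. By (2.1), for fixed $p$ this gives $N$ terms of $P$ in $O(N^5)$ arithmetic operations. In the 4-valent case, (3.6) gives $N$ terms of $A$, $B$ and $J$ in $O(N^2)$ operations, and (1.2) does the same for $Q$.

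With $a=q-1$, the first terms are
$$Q=as^2+2a^2s^3+(9a^3-a^2+a)s^4+(54a^4-16a^3+18a^2-2a)s^5+\cdots.$$
For small $q$ we obtain the following coefficients.

| $q$ | $s^3$ | $s^4$ | $s^5$ | $s^6$ |
|---|---|---|---|---|
| 2 | 2 | 9 | 54 | 378 |
| 3 | 8 | 70 | 804 | 10668 |
| 4 | 18 | 237 | 4098 | 81834 |

The first row counts rooted quadrangulations, as it should. The second is twice the sequence $4,35,402,5334$ of [8], where the direction of the root edge is fixed.

## 5. Analysis of generating functions

For cubic maps, $P$ is algebraic at infinitely many values of $q$, including $q=3$ [3]. For 4-valent maps this fails at $q=3$, since $Q$ is then not even D-finite [8]. We show that algebraicity survives at the golden values of $q$, up to degree five.

We use two published results.

- A finite real reflection group of rank $p$ has $p$ invariant polynomials whose Jacobian determinant is a non-zero constant times the product of the linear forms defining its mirrors [14, §§3.5 and 3.13].
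- Suppose that a finite system of polynomial equations over $\mathbb K[\tau,u]$ has a solution with certain unknowns in $\mathbb K[[\tau]]$ and the others in $\mathbb K[[\tau,u]]$. Then it has a solution of the same kind in algebraic series. This is Popescu's nested approximation theorem [15].

**Theorem 5.1.** *If $p\le4$ and $q=(3\pm\sqrt5)/2$, then $P(t)$ is algebraic for all values of $c,g_3,\dots,g_{p+1}$.*

*Proof.* By specialisation, as in Theorem 3.4, we may take $c$ and the $g_k$ to be indeterminates. By Galois conjugation we may take $q=4\cos^2(\pi/5)$. Then $\kappa>0$, so the form
$$q\sum_jv_j^2+(2-q)\Big(\sum_jv_j\Big)^2$$
on $\mathbb R^p$ is positive definite.

Consider the vectors $\mathbf e_0,\ \mathbf e_1-\mathbf e_0,\dots,\ \mathbf e_{p-1}-\mathbf e_{p-2}$. The first two meet at the angle $4\pi/5$, other consecutive pairs meet at $2\pi/3$, and the remaining pairs are orthogonal. Their reflections therefore generate the finite Coxeter group of type $\mathsf I_2(5)$, $\mathsf H_3$ or $\mathsf H_4$. This group contains all permutations of the coordinates. Let $I(\mathbf v)$ be the vector of its $p$ invariants.

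The reflection in $\mathbf e_0$ fixes $v_1,\dots,v_{p-1}$ and changes the sign of $D=qv_0+(2-q)\sum_jv_j$. Hence
$$I=\Psi(\mathbf z),\qquad \mathbf z=(D^2,v_1,\dots,v_{p-1}),$$
for a polynomial map $\Psi$. The Jacobian of $\Psi$ is non-zero whenever $\mathbf v$ lies on no mirror other than $D=0$.

Now take $v_j=y_j-(\lambda x+(2-q)\sigma)/\kappa$, so that $D=\mathcal Dw$. Since $I$ is symmetric in the roots of $E$, it is a polynomial $\Phi(x,H_0,\dots,H_{p-1})$. By Proposition 2.3 its entries lie in $\mathcal R$, so they have no negative powers of $x$.

Put $t=\tau^2$, $x=\tau/u$ and $H_j=\tau uG_j$. By (2.1), each $G_j$ lies in $\mathbb K[[\tau,u]]$. Thus $G=(G_0,\dots,G_{p-1})$ satisfies
$$\Phi(\tau/u,\tau uG)=\sum_{m=0}^{\deg_x\Phi}\mathbf a_m(\tau)\,u^{-m},\qquad G_0\in1+u\,\mathbb K[[\tau,u]],\tag{5.1}$$
for some vectors $\mathbf a_m$ over $\mathbb K[[\tau]]$. We claim that (5.1), with the $\mathbf a_m$ also unknown, has only one solution.

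Given any solution, define $E$ from $H_j=\tau uG_j$, and work in $\mathbb K((u))[[\tau]]$. The roots $y_j$ of $E$ are power series in $x,H_0,\dots,H_{p-1}$ with constant terms $r_j$. Let $\ell_j$ be the part of $y_j$ that is linear in the $H$'s. Varying the $H$'s adds to $E$ an arbitrary polynomial in $y$ of degree less than $p$, so the forms $\ell_j$ are linearly independent. Their sum is $H_0$.

At $\tau=0$ we have $D=0$ and $v_j-v_0=r_j$. Since $r_1,\dots,r_{p-1}$ are algebraically independent over $\mathbb Q$, this point lies on no other mirror. So $\Psi$ is formally invertible there. By (5.1), $\mathbf z$ then contains no positive powers of $u$.

Suppose that two solutions differ by $\tau^m\mathbf d(u)+O(\tau^{m+1})$, with $\mathbf d\ne0$. Their coordinates $v_j$ differ by $\tau^{m+1}u\,\ell_j(\mathbf d)+O(\tau^{m+2})$. For $j\ge1$ this forces $\ell_j(\mathbf d)=0$. Hence $\ell_0(\mathbf d)=d_0$, and $d_0$ is a non-zero multiple of $u$.

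For both solutions,
$$D=qy_0+(2-q)H_0-\lambda x=\tau\Big(-\frac1{cu}+O(u)\Big)+O(\tau^2).$$
So the two values of $D^2$ differ by
$$\tau^{m+2}\Big(-\frac4c+O(u^2)\Big)d_0+O(\tau^{m+3}).$$
This contains a positive power of $u$, a contradiction. The claim is proved.

By Popescu's theorem, the unique solution is algebraic. So is each of its coefficients in $u$, and hence so is $H_{i,j}$ for $j<p$. Solving (2.2) for $H_{i,j+p}$ and using induction on $j$ shows that every $H_{i,j}$ is algebraic. Therefore $P$ is algebraic. ∎

## 6. Conclusion

Contracting clusters gives functional equations for the Potts model on planar maps with bounded degrees. We have reduced them to the matrix system (3.1), which shows that the generating function is always D-algebraic. For 4-valent maps the system becomes (3.6), and for properly coloured quadrangulations it becomes (1.2).

Two questions remain. We have not derived the asymptotics of the coefficients from these equations. Nor have we classified all the algebraic cases. The reflection group of Section 5 is the natural guide to such a classification. For 3-coloured quadrangulations, the case equivalent to the 4-valent problem of [11], we have $\kappa=0$, the quadratic form degenerates, and the series is transcendental.

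## References

1. M. Albenque, E. Duchi and J. Schabanel, A tree bijection for Eulerian orientations on quartic maps, arXiv:2607.22208.
2. M. Atkin, B. Niedner and J. Wheater, Sums of random matrices and the Potts model on random planar maps, *J. Phys. A* 49 (2016), 185201.
3. O. Bernardi and M. Bousquet-Mélou, Counting colored planar maps: algebraicity results, *J. Combin. Theory Ser. B* 101 (2011), 315–377.
4. O. Bernardi and M. Bousquet-Mélou, Counting coloured planar maps: differential equations, *Comm. Math. Phys.* 354 (2017), 31–84.
5. G. Borot, J. Bouttier and E. Guitter, Loop models on random maps via nested loops: the case of domain symmetry breaking and application to the Potts model, *J. Phys. A* 45 (2012), 494017.
6. G. Borot and B. Eynard, Root systems, spectral curves, and analysis of a Chern–Simons matrix model for Seifert fibered spaces, *Selecta Math.* 23 (2017), 915–1025.
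7. M. Bousquet-Mélou and J. Courtiel, Spanning forests in regular planar maps, *J. Combin. Theory Ser. A* 135 (2015), 1–59.
8. M. Bousquet-Mélou and A. Elvey Price, The generating function of planar Eulerian orientations, *J. Combin. Theory Ser. A* 172 (2020), 105183.
9. M. Bousquet-Mélou and G. Schaeffer, The degree distribution in bipartite planar maps: applications to the Ising model, arXiv:math/0211070.
10. B. Dubrovin, Geometry of 2D topological field theories, in *Lecture Notes in Math.* 1620, Springer, 1996, 120–348.
11. A. Elvey Price and A. J. Guttmann, Counting planar Eulerian orientations, *European J. Combin.* 71 (2018), 73–98.
12. B. Eynard and G. Bonnet, The Potts-$q$ random matrix model: loop equations, critical exponents, and rational case, *Phys. Lett. B* 463 (1999), 273–279.
13. A. Guionnet, V. F. R. Jones, D. Shlyakhtenko and P. Zinn-Justin, Loop models, random matrices and planar algebras, *Comm. Math. Phys.* 316 (2012), 45–97.
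14. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
15. D. Popescu, General Néron desingularization and approximation, *Nagoya Math. J.* 104 (1986), 85–115.
16. W. T. Tutte, Chromatic sums revisited, *Aequationes Math.* 50 (1995), 95–134.
17. P. Zinn-Justin, The dilute Potts model on random surfaces, *J. Stat. Phys.* 98 (2000), 245–264.
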